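# The coarse grid conjecture fails for bounded-degree graphs and the 5×5 grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen and Davies constructed graphs with no 3-fat $154\times154$ grid minor that are not uniformly quasi-isometric to graphs excluding a fixed minor. Their graphs have unbounded degree, and they conjectured that this is unavoidable. We construct such graphs with bounded degree, and reduce the excluded grid to $5\times5$. Our graphs also exclude $K_6$, $K_{4,4}$ and a nine-vertex planar graph as 3-fat minors. With a larger constant in place of the fatness 3, they can be made subcubic. The construction also disproves the weak coarse Menger conjecture for bounded-degree graphs.

## 1. Introduction

The *elements* of a graph $H$ are its vertices and edges. Two elements are *incident* if one is an edge and the other is an end of it. For $K\ge1$, a *$K$-fat model* of $H$ in $G$ assigns a set $B_p\subseteq V(G)$ to each element $p$ of $H$, so that:

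- for each vertex $v$, the *branch set* $B_v$ is nonempty and connected;
- for each edge $e=vw$, the set $B_e$ is the vertex set of a $B_v$–$B_w$ path, the *branch path*;
- $d_G(B_p,B_q)\ge K$ whenever $p,q$ are distinct and not incident.

If such a model exists, $H$ is a *$K$-fat minor* of $G$. It suffices that each $B_{vw}$ is connected and meets both $B_v$ and $B_w$, since we can pass to a path inside it. By taking unions of the sets $B_p$, it follows that every minor of a $K$-fat minor is a $K$-fat minor.

An *$(M,A)$-quasi-isometry* from $G$ to $G^*$ is a map $f:V(G)\to V(G^*)$ such that
$$M^{-1}d_G(u,v)-A\le d_{G^*}(f(u),f(v))\le M d_G(u,v)+A$$
for all $u,v$, and every vertex of $G^*$ is within distance $A$ of the image. An *induced minor* is a graph obtained by deleting vertices and contracting edges.

### Previous results

The *coarse grid conjecture* of Georgakopoulos and Papasoglu [GP] states that graphs with no $K$-fat $k\times k$ grid minor are uniformly quasi-isometric to graphs of bounded tree-width. The *weak fat minor conjecture* of Davies, Hickingbotham, Illingworth and McCarty [DHIM] states that graphs with no $K$-fat $H$ minor are uniformly quasi-isometric to graphs excluding some fixed minor. Both were refuted by the following theorem, which to our knowledge is the strongest of its kind so far.

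**Theorem (Albrechtsen and Davies [AD]).** *For all $M,A,n$ there is a graph that has no 3-fat $154\times154$ grid minor and is not $(M,A)$-quasi-isometric to any $K_n$-minor-free graph.*

Their graphs are adapted from the counterexample of Nguyen, Scott and Seymour [NSS2] to the weak coarse Menger conjecture. That construction relies on a vertex of unbounded degree, and whether this can be avoided is left open in [NSS2, Section 3]. In the concluding section of [AD], Albrechtsen and Davies propose that bounding the degree rescues both conjectures.

**Conjecture A.** For all $K,\Delta,k$, the graphs of maximum degree at most $\Delta$ with no $K$-fat $k\times k$ grid minor have bounded tree-width.

**Conjecture B.** For all $K,\Delta,H$ there are $M,A,H'$ such that every graph of maximum degree at most $\Delta$ with no $K$-fat $H$ minor is $(M,A)$-quasi-isometric to a graph with no $H'$ minor.

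Conjecture A holds for $K=2$ by Korhonen's induced grid theorem [K].

For small excluded graphs, Albrechtsen, Distel and Georgakopoulos [ADG] found graphs with no 3-fat $K_{2,2,2}$ whose quasi-isometric images all have a $K_7$ minor. They proved the same with $K_{4,4}$ and $K_{4,t}$ in place of $K_{2,2,2}$ and $K_7$. Those examples are uniformly quasi-isometric to graphs of bounded tree-width, so they refute none of the conjectures above.

### New results

Let $J$ be the planar graph with vertices $c,u_1,\dots,u_4,w_1,\dots,w_4$ and the 20 edges
$$cu_i,\quad u_iu_{i+1},\quad w_iw_{i+1},\quad w_iu_i,\quad w_iu_{i+1}\qquad(i\in\mathbb Z_4).$$

**Theorem 1.** *Let $(\Delta,K)$ be $(87,3)$ or $(3,33)$. For all $M,A,n\in\mathbb N$ with $M\geq1$, there is a finite connected graph $G$ of maximum degree at most $\Delta$ such that:*

1. *none of the $5\times5$ grid, $J$, $K_6$ and $K_{4,4}$ is a $K$-fat minor of $G$;*
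2. *if $G$ is $(M,A)$-quasi-isometric to $G^*$, then every $n$-vertex graph, in particular $K_n$, is an induced minor of $G^*$.*

This strengthens the theorem of [AD] by bounding the degree, reducing 154 to 5, and giving arbitrary induced minors. (A strengthening of the last kind is mentioned without proof in [AD].)

Taking $G^*=G$ shows that $G$ has tree-width at least $n-1$. Hence **Conjectures A and B are false, even for subcubic graphs.** By Korhonen's theorem, fatness 3 is best possible in bounded degree. The coarse grid conjecture holds for the $2\times2$ grid, which is a cycle [GP]. Among square grids, only the sizes 3 and 4 are left undecided.

**Theorem 2.** *For every $h$ there is a graph of maximum degree at most 5 with vertex sets $S,T$ such that there are $h+1$ disjoint $S$–$T$ paths, but no three $S$–$T$ paths are pairwise at distance at least 3.*

Balls of bounded radius in these graphs have bounded size. So Theorem 2 settles the bounded-degree question of [NSS2], and it disproves [HNST, Conjecture 1.4].

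The idea of forcing two distant paths onto siblings in a tree is due to Nguyen, Scott and Seymour [NSS1]. Using a failure of coarse Menger to obstruct quasi-isometries follows [DHIM, AD]. Our new ingredients are a construction from a single tree with order-reversing matchings (Section 2) and a structure theorem for its small 4-connected fat minors (Section 3).

Besides textbook results, for which see [D], we use only the following theorem.

**Induced Menger theorem ([GKL], [HNST]).** *For every $\Delta$ there is $C$ with the following property. For every graph of maximum degree at most $\Delta$, all vertex sets $S,T$ and every $k$, either there are $k$ pairwise disjoint and non-adjacent $S$–$T$ paths, or some set of at most $Ck$ vertices meets all $S$–$T$ paths.*

## 2. The construction

Fix $b\ge2$ and $h\ge1$, and take the complete ordered $b$-ary tree of height $h$. Leaves have height 0. For a vertex $x$ we use the following notation:

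- $x_1,\dots,x_b$ are its children from left to right, if it is not a leaf;
- $D(x)$ consists of $x$ and all its descendants;
- $L(x)$ is the vertex set of the path from $x$ to a leaf that always takes the first child;
- $R(x)$ is defined likewise with the last child.

Let $y,z$ be consecutive siblings of height $m$, with $y$ on the left. List $R(y)$ **downwards** as $y=y_0,\dots,y_m$, and list $L(z)$ **upwards** as $z_0,\dots,z_m=z$. The *seam* between $y$ and $z$ is the matching
$$\{y_iz_i:0\le i\le m\}.$$
We call $y_iz_i$ a *right seam edge* of $y_i$ and a *left seam edge* of $z_i$.

Let $G=G_{b,h}$ be the tree together with all its seams. The construction has a left–right mirror symmetry. Put $S=L(\mathrm{root})$ and $T=R(\mathrm{root})$.

A vertex $u\notin T$ has exactly one right seam edge, coming from the highest $y$ with $u\in R(y)$. Vertices of $T$ have none. The mirror statements hold for left seam edges and $S$. Following right seam edges always moves to the right in the tree. We obtain the following facts.

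**(G1)** $G$ has maximum degree at most $b+3$.

**(G2)** The seam edges form $h$ disjoint $S$–$T$ paths. The root is one more, trivial, $S$–$T$ path disjoint from these.

**(G3)** An edge leaving $D(x)$ is the edge from $x$ to its parent, a left seam edge of a vertex in $L(x)$, or a right seam edge of a vertex in $R(x)$.

Call two vertex sets or paths *far* if their distance in $G$ is at least 3. The *rim* of $x$ is $L(x)\cup R(x)$, ordered by going up $L(x)$ and then down $R(x)$. Disjoint sets $P,Q$ *cross* on a linearly or cyclically ordered set if it has four points that, in order, lie alternately in $P$ and $Q$.

**Lemma 3.** *The following hold for every vertex $x$.*

*(a) No two far connected subsets of $D(x)$ cross on the rim of $x$.*

*(b) If $y,z$ are consecutive children of $x$, then $G[D(y)\cup D(z)]$ has no two far $L(y)$–$R(z)$ paths.*

*(c) Of any two far $L(x)$–$R(x)$ paths in $G[D(x)]$, one contains $x$.*

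*Proof.* We use induction on the height of $x$. If it is at most 1, then $D(x)$ has diameter at most 2 and there is nothing to prove. Assume it is at least 2.

**An auxiliary disc.** Consider consecutive children $x_i,\dots,x_j$. For each $k$ with $i\le k\le j$, take a closed round disc $\Theta_k$ and mark the rim of $x_k$ in order on its boundary. The sets $L(x_k)$ and $R(x_k)$ span two nontrivial boundary arcs, the *left* and *right* arcs, which meet only in $x_k$.

For $i\le k<j$, join the right arc of $\Theta_k$ to the left arc of $\Theta_{k+1}$ by a rectangular band. Attach it so that the seam edges run across it as disjoint arcs. Gluing two discs along a boundary arc gives a disc, whichever orientation is used. So the resulting space $\Theta$ is a closed disc. Its boundary $\partial\Theta$ contains the left arc of $\Theta_i$, the right arc of $\Theta_j$, and all of $x_i,\dots,x_j$. We claim:

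> $(*)$ No two far connected subsets $P,Q$ of $D(x_i)\cup\dots\cup D(x_j)$ cross on $\partial\Theta$.

In each $\Theta_k$, draw a straight chord between any two marked vertices in the same component of $G[P\cap D(x_k)]$. Add the marked vertices of $P$ and the arcs across the bands that have both ends in $P$. The resulting set is path-connected. Do the same for $Q$. The two sets are disjoint, by (a) for the children. Disjoint curves in a disc cannot join alternating pairs of boundary points, so $(*)$ follows.

**Proof of (b).** Suppose $P,Q$ are two such far paths. Each contains an $L(y)$–$R(y)$ path in $D(y)$ and an $L(z)$–$R(z)$ path in $D(z)$. By (c) for the children, both $y$ and $z$ lie in $P\cup Q$. Since $d_G(y,z)\le2$, they lie on the same path, say $P$.

Form $\Theta$ for the two children $y,z$. Its boundary runs up $L(y)$ to $y$ and across the band to the leaf of $L(z)$. It continues to the leaf of $R(z)$ and **up** $R(z)$ to $z$, and returns through the leaf of $R(y)$. So if $q\in L(y)$ and $q'\in R(z)$ are the ends of $Q$, then $q,y,q',z$ occur in this cyclic order. This contradicts $(*)$.

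**Proof of (c).** By (G3), we have:

> $(**)$ A connected subset of $D(x)\setminus\{x\}$ that meets both $L(x_1)$ and $R(x_2)\cup D(x_3)\cup\dots\cup D(x_b)$ contains an $L(x_1)$–$R(x_2)$ path within $D(x_1)\cup D(x_2)$.

This applies to every $L(x)$–$R(x)$ path in $G[D(x)]$ that avoids $x$. So (c) follows from (b).

**Proof of (a).** Form $\Theta$ for all $b$ children. Suppose far connected sets $P,Q\subseteq D(x)$ cross on the rim of $x$, and assume $x\notin Q$. There are rim vertices $q,q'\in Q$ and $p,p'\in P$ such that $p$ lies between $q$ and $q'$, and $p'$ does not. Up to symmetry there are two cases.

*Case 1: $q,q'\in L(x_1)$.* Let $P'$ be the component of $G[P\setminus\{x\}]$ containing $p$. If $x\in P$, then $P'$ contains a child of $x$. Otherwise it contains $p'$. Either way, $P'$ has a point of $\partial\Theta$ outside the part of the left arc between $q$ and $q'$. This contradicts $(*)$.

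*Case 2: $q\in L(x_1)$, $q'\in R(x_b)$, and $p'$ lies in $L(x_1)$ below $q$.* Let $P'$ be the component of $G[P\setminus\{x\}]$ containing $p'$. The set $Q$ satisfies the hypothesis of $(**)$, so by (b) the set $P'$ does not. Thus $P'$ avoids $R(x_b)$ and $x_2,\dots,x_b$.

If $x\in P$, it follows that $x_1\in P'$. If $x\notin P$, then $p\in P'$, and hence $p\in L(x_1)$. Either way, $P'$ contains a vertex $p''\in L(x_1)$ above $q$. Now $p',q,p'',q'$ contradict $(*)$. ∎

*Proof of Theorem 2.* Take $G_{2,h}$ and use (G1) and (G2). Among three pairwise far $S$–$T$ paths, two would avoid the root, contrary to Lemma 3(c). ∎

The last sentence applies to every $b$. So no $G_{b,h}$ has three pairwise far $S$–$T$ paths.

## 3. The 4-connected fat minors

For $m\ge1$, let $\Sigma_m$ consist of three disjoint paths
$$\ell_0\ell_1\dots\ell_m,\qquad s_1s_2\dots s_m,\qquad r_0r_1\dots r_m,$$
together with edges from each $s_i$ to $\ell_{i-1},\ell_i,r_{i-1},r_i$. Obtain $\Gamma_m$ from $\Sigma_m$ by adding the edge $\ell_0r_m$ and a new vertex $a$ adjacent to $s_1,s_m,\ell_0,r_m$.

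**Theorem 4.** *Let $H$ be 4-connected and let $b\ge4|E(H)|+4$. If $H$ is a 3-fat minor of $G_{b,h}$, then $H$ is a minor of some $\Gamma_m$.*

The proof occupies this section.

If $x$ is the root of $G_{b,h+1}$, then $D(x_2)$ induces a copy of $G_{b,h}$. No vertex outside $D(x_2)$ has two neighbours in it, so a 3-fat model in this copy is still 3-fat in $G_{b,h+1}$. After increasing $h$, we may therefore fix a 3-fat model $(B_p)$ of $H$ in $G=G_{b,h}$ that lies in the subtree of the second child of the root.

Let $F$ be the spanning subgraph of $G$ consisting of the edges with both ends in a common set $B_p$. Write $N(Y)$ for the set of vertices outside $Y$ that have an $F$-neighbour in $Y$.

### 3.1 Thin sets

Call $X\subseteq V(G)$ *thin* if any two distinct elements $p,q$ whose sets $B_p,B_q$ both meet $X$ are incident. Subsets of thin sets are thin. Since the model is 3-fat, every set of diameter at most 2 in $G$ is thin.

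**Lemma 5.** *Suppose $Y$ contains a branch set and $N(Y)$ is covered by three thin sets. Then every branch set meets $Y\cup N(Y)$.*

*Proof.* Suppose $B_v\subseteq Y$ and $B_w$ avoids $Y\cup N(Y)$. Take four internally disjoint $v$–$w$ paths in $H$. The union of the sets $B_p$ along any one of them is connected in $F$. So each path has an element $p\ne v,w$ such that $B_p$ meets $N(Y)$. These four elements are distinct and pairwise non-incident. But two of their sets meet the same thin set, a contradiction. ∎

**Lemma 6.** *Let $\Gamma$ be a graph and let $(X_t)_{t\in V(\Gamma)}$ be thin sets, possibly empty or overlapping, with union $X$. For $u\in X$ put $\tau(u)=\{t:u\in X_t\}$. Suppose that:*

*(i) every branch set meets $X$;*

*(ii) each $\tau(u)$ is connected in $\Gamma$;*

*(iii) whenever $u,u'\in X$ are joined by a path of $F$ with no internal vertex in $X$, some member of $\tau(u)$ is equal or adjacent to some member of $\tau(u')$.*

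*Then $H$ is a minor of $\Gamma$.*

*Proof.* Put $\tau(Y)=\bigcup_{u\in Y\cap X}\tau(u)$. By (ii) and (iii), if $Y$ is connected in $F$, then $\tau(Y)$ is connected or empty. By thinness, $\tau(B_p)$ and $\tau(B_q)$ are disjoint for distinct non-incident $p,q$.

Using (i), the sets $\tau(B_v)$ for $v\in V(H)$ are therefore nonempty, connected and disjoint. For an edge $e=vw$, the set $\tau(B_v\cup B_e\cup B_w)$ is connected. It contains a $\tau(B_v)$–$\tau(B_w)$ path whose interior lies in $\tau(B_e)$. These interiors avoid each other and every $\tau(B_u)$ with $u\in V(H)$. This gives an $H$ minor. ∎

### 3.2 A thin cut in every subtree

**Lemma 7.** *For every non-leaf $x$, the set $D(x)\setminus\{x\}$ is a disjoint union $D^-(x)\cup C(x)\cup D^+(x)$ such that $C(x)$ is thin, $D(x_1)\subseteq D^-(x)$, $D(x_b)\subseteq D^+(x)$, and $F$ has no edge between $D^-(x)$ and $D^+(x)$.*

*Proof.* A vertex lying in two of the sets $B_p$ is an end of a branch path, so there are at most $2|E(H)|$ such vertices. Among $x_2,\dots,x_{b-1}$ there are $2|E(H)|+1$ disjoint pairs of consecutive siblings. Choose a pair $y,z$ such that $W=D(y)\cup D(z)$ contains no such vertex. Then each nontrivial component of $F[W]$ lies in one set $B_p$ and meets no other.

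Let $C(x)$ be the union of the components of $F[W]$ that meet both $L(y)$ and $R(z)$. By Lemma 3(b), no two of them are far. Their elements are therefore equal or incident, so $C(x)$ is thin.

Every path from $D(x_1)$ to $D(x_b)$ in $F[D(x)\setminus\{x\}]$ contains an $L(y)$–$R(z)$ path within $W$, and hence meets $C(x)$. Let $D^+(x)$ be the union of the components of $F[D(x)\setminus(\{x\}\cup C(x))]$ that meet $D(x_b)$. Let $D^-(x)$ be the union of the others. ∎

Fix these sets. For a leaf, let all three be empty. Lemma 7 and (G3) give the following facts for every $x$, together with their mirror images.

**(C1)** $R(x)\subseteq\{x\}\cup D^+(x)$.

**(C2)** An edge of $F$ leaving $D^+(x)$ either ends in $C(x)\cup\{x\}$ or is a right seam edge of a vertex in $R(x)$.

**(C3)** $N(C(x))\subseteq D(x)$.

For a non-leaf $x$ and $1\le j<b$, define
$$I(x)=D^+(x_1)\cup D(x_2)\cup\dots\cup D(x_{b-1})\cup D^-(x_b),$$
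$$U_j(x)=D^+(x_j)\cup D^-(x_{j+1}).$$
By (G3), (C1) and (C2),
$$N(I(x))\subseteq C(x_1)\cup C(x_b)\cup\{x,x_1,x_b\},\tag{1}$$
$$N(U_j(x))\subseteq C(x_j)\cup C(x_{j+1})\cup\{x_j,x_{j+1}\}.\tag{2}$$
Each right-hand side is a union of three thin sets.

The whole model lies in $I(\mathrm{root})$. **Choose a non-leaf $x$ of minimum height such that $I(x)$ contains a branch set.**

### 3.3 Locating a seam

We claim that some $U_j(x)$ contains a branch set. Suppose not. We apply Lemma 6 to the wheel with hub $0$ and outer cycle $1,2,\dots,b$, using the disjoint thin sets
$$X_0=\{x,x_1,\dots,x_b\},\qquad X_j=C(x_j)\quad(1\le j\le b).$$
Condition (ii) is trivial.

The complement of their union $X$ is partitioned into the sets $U_j(x)$ and $O=V(G)\setminus(X\cup I(x))$. By (1) and (2),
$$N(U_j(x))\subseteq X_0\cup X_j\cup X_{j+1},\qquad N(O)\subseteq X\setminus I(x)\subseteq X_0\cup X_1\cup X_b.$$
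The indices in each of these covers form a triangle of the wheel. By (C3), there is no edge between $X_j$ and $X_k$ for distinct $j,k\ge1$. This proves (iii).

A branch set avoiding $X$ lies in a single $U_j(x)$ or in $O$. The first is excluded by assumption, and the second by Lemma 5 applied to $I(x)$. This proves (i).

Hence $H$ is a minor of a wheel and has tree-width at most 3. This is impossible, because $H$ has minimum degree at least 4. The claim follows.

### 3.4 The structure along that seam

Choose $j$ such that $U=U_j(x)$ contains a branch set. Write the seam between $x_j$ and $x_{j+1}$ as $y_0z_0,\dots,y_mz_m$, where $y_0=x_j$ and $z_m=x_{j+1}$. Since $U\neq\emptyset$, we have $m\ge1$. We apply Lemma 6 to $\Gamma_m$, now with
$$X_{\ell_i}=C(y_i),\qquad X_{r_i}=C(z_i),\qquad X_{s_i}=\{y_{i-1},y_i,z_{i-1},z_i\},\qquad X_a=\{y_0,z_m\}.$$
All these sets are thin, since $X_{s_i}$ spans a 4-cycle and $X_a$ is a pair of siblings. Let $X$ be their union.

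Each $\tau(u)$ is a singleton or one of the adjacent pairs $\{s_i,s_{i+1}\}$, $\{a,s_1\}$, $\{a,s_m\}$. So (ii) holds.

The complement of $X$ is partitioned into $O=V(G)\setminus(X\cup U)$ and, for $1\le i\le m$, the sets
$$Y_i=D^+(y_{i-1})\setminus\big(\{y_i\}\cup C(y_i)\cup D^+(y_i)\big),$$
$$Z_i=D^-(z_i)\setminus\big(\{z_{i-1}\}\cup C(z_{i-1})\cup D^-(z_{i-1})\big).$$

We determine their neighbourhoods. By (C2) and (C3),
$$N\big(C(y_i)\cup D^+(y_i)\big)\subseteq D(y_i)\cup L(z_m).\tag{3}$$
By (C1), $Y_i$ avoids $R(y_{i-1})$. So (C2) gives
$$N(Y_i)\subseteq D^+(y_{i-1})\cup C(y_{i-1})\cup\{y_{i-1}\}.$$
Applied to $y_i$, (C2) also shows that there is no $F$-edge between $D^+(y_i)$ and $Y_i$. Together with the mirror argument and (2), this yields
$$\begin{aligned}
N(Y_i)&\subseteq X_{\ell_{i-1}}\cup X_{\ell_i}\cup X_{s_i},\\
N(Z_i)&\subseteq X_{r_{i-1}}\cup X_{r_i}\cup X_{s_i},\\
N(O)&\subseteq X\setminus U=X_{\ell_0}\cup X_{r_m}\cup X_a.
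\end{aligned}$$
In each line the three indices form a triangle of $\Gamma_m$. This proves (iii) for paths that have an internal vertex.

It remains to check (iii) for edges of $F[X]$. An edge with both ends in $R(y_0)\cup L(z_m)$ lies within some $X_{s_i}$. For $i<m$, (C3) and (3), the latter applied with $i+1$, give
$$N(C(y_i))\cap X\subseteq\{y_i,y_{i+1}\}\subseteq X_{s_{i+1}},$$
and $\ell_i$ is adjacent to $s_{i+1}$. The set $C(y_m)$ is empty. The sets $C(z_i)$ are handled symmetrically. So (iii) holds.

Finally, a branch set avoiding $X$ lies in a single $Y_i$, a single $Z_i$, or $O$. Lemma 5 applied to $U$ excludes $O$. The set $Y_i$ avoids the subtree of the first child of $y_{i-1}$, and it meets the subtree of the last child $y_i$ in exactly $D^-(y_i)$. Hence $Y_i\subseteq I(y_{i-1})$, and likewise $Z_i\subseteq I(z_i)$. By the minimality of $x$, neither contains a branch set. So (i) holds.

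By Lemma 6, $H$ is a minor of $\Gamma_m$. This proves Theorem 4. ∎

## 4. Graphs that are not minors of $\Gamma_m$

Since $\Gamma_1$ is a minor of $\Gamma_2$, assume $m\ge2$. Write $\Gamma=\Gamma_m$, $\Sigma=\Sigma_m$ and $e=\ell_0r_m$. The map $\ell_i\leftrightarrow r_{m-i}$, $s_i\leftrightarrow s_{m+1-i}$ is an automorphism of $\Gamma$ fixing $a$ and $e$.

The graph $\Sigma$ has tree-width at most 3. For $i=1,\dots,m$, take in order the bags
$$\{\ell_{i-1},r_{i-1},s_i,\ell_i\},\quad\{r_{i-1},s_i,\ell_i,r_i\},\quad\{s_i,\ell_i,r_i,s_{i+1}\},$$
omitting the last when $i=m$.

Draw $\Sigma$ in the plane with its three paths as rows and the $s$-path in the middle. Draw $e$ in the outer face. This is a plane drawing of $\Gamma-a$. Of the two faces at $e$, one face $\phi$ has $s_m$ on its boundary, and the other face $\phi'$ has $s_1$ on its boundary.

The graphs $K_6$ and $K_{4,4}$ remain nonplanar after deleting any vertex. Since $\Gamma-a$ is planar, **neither $K_6$ nor $K_{4,4}$ is a minor of $\Gamma$.**

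To handle $J$ we use two standard facts about 3-connected planar graphs. Their facial cycles do not depend on the embedding, and two distinct facial cycles meet in nothing, one vertex, or one edge with its ends.

The facial cycles of $J$ are $w_1w_2w_3w_4$ and the triangles $cu_iu_{i+1}$, $u_iu_{i+1}w_i$ and $w_iw_{i+1}u_{i+1}$. The facial cycles of $J-v$ are those of $J$ that avoid $v$, and one further cycle $C_v$ containing all neighbours of $v$.

**Lemma 8.** *The graph $J$ is 4-connected and is a minor of the $5\times5$ grid. For every vertex $v$ of $J$:*

*(a) $J-v$ has tree-width at least 4;*

*(b) if two facial cycles of $J-v$, both different from $C_v$, together contain all neighbours of $v$, then they are disjoint.*

*Proof.* The graph $J-c$ is the square of the 8-cycle $u_1w_1u_2w_2u_3w_3u_4w_4$, which is 4-connected. Since $c$ has degree 4, $J$ is 4-connected.

In the grid, represent $c$ by $\{(3,3)\}$, $u_1$ by $\{(2,2),(2,3)\}$, and $w_1$ by $\{(1,2),(1,3),(1,4),(1,5)\}$. Obtain the other branch sets by repeatedly applying the rotation $(i,j)\mapsto(j,6-i)$. This is a model of $J$.

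(a) It suffices to find a 4-regular minor of $J-v$ for $v\in\{c,w_1,u_1\}$. The graph $J-c$ is itself 4-regular. In $J-w_1$, contract the path $w_2w_3w_4$. In $J-u_1$, contract $w_4w_1$ and $cu_4$. Both operations give the octahedron.

(b) Each of the two cycles meets $C_v$ in at most an edge. So $v$ has degree 4, and its neighbours are covered by two disjoint edges, one on each cycle. By rotation we may assume $v=c$ or $v=w_1$.

If $v=c$, we may take the edges to be $u_1u_2$ and $u_3u_4$. The cycles are then $u_1u_2w_1$ and $u_3u_4w_3$. If $v=w_1$, the edges must be $w_4u_1$ and $u_2w_2$. The cycles are then $u_4u_1w_4$ and $u_2u_3w_2$. In both cases they are disjoint. ∎

**Lemma 9.** *$J$ is not a minor of $\Gamma$.*

*Proof.* Deleting $\ell_0$ from $\Gamma-a$ or from $\Gamma-as_1$ leaves a graph of tree-width at most 3. By Lemma 8(a),
$$J\text{ is a minor of neither }\Gamma-a\text{ nor }\Gamma-as_1.\tag{4}$$

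Suppose that disjoint connected sets $(V_t)_{t\in V(J)}$ form a $J$ minor in $\Gamma$. By (4), $a\in V_v$ for some $v$. Choose nonempty trees $T_t\subseteq\Gamma[V_t]$ for $t\ne v$, and one $T_t$–$T_{t'}$ edge for each edge $tt'$ of $J-v$, so that their union $\Lambda$ is minimal.

By minimality and the 3-connectivity of $J-v$, every edge of $\Lambda$ lies on a cycle. By Lemma 8(a), $\Lambda\not\subseteq\Sigma$, so $e\in E(\Lambda)$. Therefore $\phi$ and $\phi'$ lie in distinct faces $\Phi$ and $\Phi'$ of the plane graph $\Lambda\subseteq\Gamma-a$.

Contracting the trees turns the boundaries of $\Phi$ and $\Phi'$ into distinct facial cycles $C$ and $C'$ of $J-v$. Put $Z=V(C)\cap V(C')$. It contains every $t$ whose tree contains $\ell_0$ or $r_m$. So $Z$ is either a single vertex or the two ends of a common edge of $C$ and $C'$.

For each neighbour $t$ of $v$, choose a path $P_t$ from $a$ to $T_t$ that runs first in $V_v$, then in $V_t$, and meets $\Lambda$ only in its last vertex. The path $P_t-a$ lies in the plane graph $\Gamma-a$. Hence:

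- if $P_t$ starts with $as_m$, then $t\in V(C)$;
- if $P_t$ starts with $as_1$, then $t\in V(C')$;
- if $P_t$ starts with $a\ell_0$ or $ar_m$, then it ends there and $t\in Z$.

Thus $C$ and $C'$ intersect and together contain all neighbours of $v$. By Lemma 8(b), one of them is $C_v$. By the symmetry of $\Gamma$, assume $C=C_v$. Then **every $t$ for which $P_t$ uses $as_1$ belongs to $Z$.**

Next we arrange that each tree $T_t$ with $t\in Z$ contains $\ell_0$ or $r_m$. This already holds unless $Z=\{t,t'\}$ and both ends of $e$ lie in one tree, say $T_t$.

In that case $e$ is an edge of $T_t$. Let $e'$ be the $T_t$–$T_{t'}$ edge of $\Lambda$. Both $e$ and $e'$ border both $\Phi$ and $\Phi'$, so $\{e,e'\}$ is an edge cut of $\Lambda$. The graph $\Lambda-V(T_t)$ is connected and lies on one side of this cut. The other side is therefore a component $T'$ of $T_t-e$, and $e,e'$ are the only edges of $\Lambda$ leaving $T'$. Move $T'$ into $T_{t'}$, attaching it by $e'$, and use $e$ to represent $tt'$. Now each of the two trees contains an end of $e$, and no other tree has changed.

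Finally, for each neighbour $t$ of $v$ in $Z$, replace $P_t$ by the edge $a\ell_0$ or $ar_m$ that ends in $T_t$. Keep the other paths $P_t$. Together with $\Lambda$, these paths give a $J$ minor that does not use $as_1$. This contradicts (4). ∎

## 5. Quasi-isometric images

The next proposition needs much less than a quasi-isometry. Its last step is a standard sampling argument in the style of Clarkson and Shor [CS].

**Proposition 10.** *For all $b\ge2$ and $\lambda,\delta,n\geq1$, the following holds when $h$ is large enough. Let $G=G_{b,h}$, and let $f:V(G)\to V(G^*)$ satisfy:*

*(E1) $d_{G^*}(f(u),f(v))\le\lambda$ for every edge $uv$ of $G$;*

*(E2) if $d_{G^*}(f(u),f(v))\le2\lambda+1$, then $d_G(u,v)\le\delta$.*

*Then every $n$-vertex graph is an induced minor of $G^*$.*

*Proof.* Here "bounded" means bounded in terms of $b,\lambda,\delta$ only. Two vertex sets *touch* if they intersect or are joined by an edge.

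**Step 1: many non-touching paths.** For each edge $uv$ of $G$, fix an $f(u)$–$f(v)$ path $Q_{uv}$ of length at most $\lambda$. Let $Y$ be the subgraph of $G^*$ induced by the vertices of these paths. For $\xi\in V(Y)$, choose $g(\xi)\in V(G)$ with $d_Y(\xi,f(g(\xi)))\le\lambda$.

If $Q_{uv}$ contains $\xi$ or a neighbour of $\xi$, then (E2) gives $d_G(u,g(\xi))\le\delta$. By (G1), only boundedly many edges $uv$ have this property. So $Y$ has bounded degree, and each of its vertices lies on boundedly many paths $Q_{uv}$.

The $h$ nontrivial paths of (G2) give $h$ walks in $Y$ from $f(S)$ to $f(T)$, and each vertex lies on boundedly many of them. So every $f(S)$–$f(T)$ separator in $Y$ has size $\Omega(h)$. By the induced Menger theorem, $Y$ has pairwise non-touching $f(S)$–$f(T)$ paths $P_1,\dots,P_k$ with $k=\Omega(h)$.

**Step 2: many pairs of these paths are close.** Write $P_i=\xi_0\dots\xi_r$, with $\xi_0=f(s)$ and $\xi_r=f(t)$ for some $s\in S$ and $t\in T$. By (E2), consecutive terms of
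$$s,\ g(\xi_0),\ \dots,\ g(\xi_r),\ t$$
are at distance at most $\delta$ in $G$. Hence $G$ has an $S$–$T$ path all of whose vertices are within distance $\delta$ of $g(V(P_i))$.

The graph $G$ has no three pairwise far $S$–$T$ paths. So among any three of the $P_i$, two contain vertices $\xi$ and $\eta$, respectively, with $d_G(g(\xi),g(\eta))\le2\delta+2$. Then
$$d_Y(\xi,\eta)\le\rho:=(2\delta+4)\lambda.$$
Call a pair $ij$ of distinct indices *close* if $d_Y(P_i,P_j)\le\rho$. The pairs that are not close form a triangle-free graph. By Mantel's theorem, for $k\ge4$ there are at least $\binom k2-k^2/4\ge k^2/8$ close pairs.

**Step 3: a dense induced minor.** For each close pair $ij$, let $Z_{ij}$ be the interior of a shortest $P_i$–$P_j$ path in $Y$. It is nonempty and connected, and has at most $\rho$ vertices. It is disjoint from $P_i\cup P_j$ and has a neighbour in each of these paths.

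Since $Y$ has bounded degree and the paths $P_l$ are disjoint, only boundedly many of them come within distance $2\rho+1$ of $Z_{ij}$. So there is a bounded $\kappa$ such that each $Z_{ij}$ touches at most $\kappa$ paths $P_l$, and touches $Z_{i'j'}$ for at most $\kappa$ other close pairs $i'j'$. Greedily select at least $k^2/(8(\kappa+1))$ close pairs whose sets $Z_{ij}$ are pairwise non-touching.

Keep each path $P_l$ independently with probability $1/2$. Call a selected pair $ij$ *good* if $P_i$ and $P_j$ are kept and no other path touching $Z_{ij}$ is kept. This has probability at least $2^{-\kappa}$. So some outcome has at least
$$\frac{k^2}{2^{\kappa+3}(\kappa+1)}$$
good pairs.

Let $\Pi$ be the graph on the kept indices whose edges are the good pairs. Its average degree tends to infinity with $h$. By Mader's theorem, $\Pi$ has a $K_n$ minor when $h$ is large, so it has every $n$-vertex graph as a minor.

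Take the subgraph of $Y$ induced by the kept paths and the sets $Z_{ij}$ of good pairs. Contracting each of these paths and sets to a vertex gives exactly the 1-subdivision of $\Pi$. Every minor of $\Pi$ is an induced minor of this subdivision, because an edge can be deleted by deleting its subdivision vertex. Since $Y$ is an induced subgraph of $G^*$, the proposition follows. ∎

## 6. Proof of Theorem 1

**The case $(\Delta,K)=(87,3)$.** Take $G=G_{84,h}$, which has maximum degree at most 87.

Each of $J$, $K_6$ and $K_{4,4}$ is 4-connected with at most 20 edges, and $84=4\cdot20+4$. By Theorem 4 and Section 4, none of them is a 3-fat minor of $G$. Since $J$ is a minor of the $5\times5$ grid, that grid is not a 3-fat minor either.

An $(M,A)$-quasi-isometry satisfies (E1) and (E2) with $\lambda=M+A$ and $\delta=M(2\lambda+1+A)$. So Proposition 10 gives the second assertion for large $h$.

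**The case $(\Delta,K)=(3,33)$.** Replace each vertex of $G=G_{84,h}$ by a copy of the ball of radius 5 in the 3-regular tree. This tree has 48 leaves and diameter 10. Attach the at most 87 original edges to its leaves, at most two to each leaf. The resulting graph $G'$ is subcubic.

The map $\pi:V(G')\to V(G)$ that contracts these trees satisfies
$$d_G(\pi u,\pi v)\le d_{G'}(u,v)\le 11\,d_G(\pi u,\pi v)+10.$$
It sends connected sets to connected sets, and sets at distance at least 33 to sets at distance at least 3. So every 33-fat minor of $G'$ is a 3-fat minor of $G$. This gives the first assertion for $G'$.

For the second, map each vertex of $G$ to a vertex of its tree, and compose with an $(M,A)$-quasi-isometry from $G'$ to $G^*$. The composite satisfies (E1) and (E2) with $\lambda=21M+A$ and $\delta=M(2\lambda+1+A)$. Proposition 10 applies again. ∎
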